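\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\lk}{\mathrm{Lk}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\girth}{\mathrm{girth}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Separating stars and the geometry of the extension graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
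\maketitle

\begin{abstract}
We give short proofs of Oyakawa's theorems on the asymptotic dimension, hyperbolicity, tightness, and fineness of the extension graph of a graph product of groups. They rest on one consequence of the normal form theorem: the copies of the defining graph are separated from each other by stars of vertices. The original theorems assume that the defining graph has girth more than 20. We need no such assumption for asymptotic dimension and hyperbolicity, and only girth more than 4 for tightness and fineness.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a simplicial graph, possibly infinite, and let $\G=\{G_v\}_{v\in V(\Gamma)}$ be non-trivial groups. The graph product $\Gamma\G$ is generated by the groups $G_v$, subject to the relations that $G_v$ and $G_w$ commute when $v$ and $w$ are adjacent. Its extension graph $\Gamma^e$ records which conjugates of the vertex groups commute. Kim and Koberda \cite{KK13} introduced this graph for right-angled Artin groups and showed that it is a quasi-tree when $\Gamma$ is finite and connected. Genevois \cite{Gen17} studied the general case as the crossing graph of a quasi-median graph.

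Oyakawa \cite{Oya24a} investigated how the large scale geometry of an infinite graph $\Gamma$ passes to $\Gamma^e$. His main results are the two theorems below, under the additional hypothesis $\girth(\Gamma)>20$; see \cite[Theorems 1.1 and 1.2]{Oya24a}. His proofs develop a theory of admissible paths and classify the geodesic bigons and triangles of $\Gamma^e$. The first theorem also uses the union and Hurewicz theorems for asymptotic dimension and the fact that contact graphs are quasi-trees. The purpose of this paper is to give proofs that need none of these tools.

\begin{thm}\label{thm:asdim}
Let $\Gamma$ be a connected simplicial graph and let $\G=\{G_v\}_{v\in V(\Gamma)}$ be non-trivial groups. If $\asdim(\Gamma)\le n$ with $n\in\NN\cup\{0\}$, then $\asdim(\Gamma^e)\le n+1$.
\end{thm}

\begin{thm}\label{thm:geometry}
Let $\Gamma$ and $\G$ be as in Theorem \ref{thm:asdim}.
\begin{itemize}
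\item[(1)] $\Gamma^e$ is hyperbolic if and only if $\Gamma$ is.
\item[(2)] If $\Gamma$ is uniformly fine and hyperbolic and $\girth(\Gamma)>4$, then $\Gamma^e$ is tight in the sense of Bowditch, with respect to the family of all geodesics.
\item[(3)] If $\Gamma$ is fine, $\girth(\Gamma)>4$, and every $G_v$ is finite, then $\Gamma^e$ is fine.
\end{itemize}
\end{thm}

Part (3) fails when $\Gamma$ is a circuit of length 4, since $\Gamma^e$ is then the complete bipartite graph on two infinite sets.

The idea is as follows. The graph $\Gamma^e$ is a union of translates of $\Gamma$, and each syllable of $g\in\Gamma\G$ gives a vertex whose star separates $\Gamma$ from $g.\Gamma$. Given a connected subgraph $C$, take the longest common prefix $k$ of all $g$ such that $g.\Gamma$ meets $C$. Then every geodesic from a base vertex $o\in\Gamma$ to $C$ passes near a vertex of the single translate $k.\Gamma$ that is itself next to $C$ (Proposition \ref{prop:key}). This reduces the four-point inequality in $\Gamma^e$ to the one in $\Gamma$. It also shows that a connected subgraph is bounded as soon as its image under a natural map $\Gamma^e\to\Gamma\times\ZZ$ is bounded, so covers of $\Gamma\times\ZZ$ can be pulled back. Tightness and fineness come from one count of the neighbors of a vertex (Proposition \ref{prop:count}).

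Separation by stars is not a new idea. It lies behind the proofs that extension graphs of right-angled Artin groups \cite{KK13}, contact graphs \cite{Hag14}, and certain crossing graphs \cite[Appendix A]{Gen19} are quasi-trees. Our heads and common prefixes are versions, in terms of words, of the sectors and gates of \cite{Gen17}. The closest general framework is Hume's relative bottleneck property \cite{Hum12}; see Remark \ref{rem:Hume}. We do not rely on these works: apart from standard equivalences of definitions, the only result quoted in the proofs of Theorems \ref{thm:asdim} and \ref{thm:geometry} is the normal form theorem.

The application to graph wreath products in \cite[Theorem 1.3 and Corollary 1.4]{Oya24a} now follows with girth more than 4 in place of girth more than 20.

\begin{thm}\label{thm:wreath}
Let a finitely generated group $G$ act on a fine hyperbolic graph $\Gamma$ with $\girth(\Gamma)>4$. Assume that there are finitely many orbits of edges, that edge stabilizers are finite, and that vertex stabilizers are finitely generated. Let $H$ be a finite group and put $G_v=H$ for all $v$. Then $\Gamma\G\rtimes G$ is hyperbolic relative to $\{\la \stab_G(v),G_w\mid w\in\st(v)\ra\}_{v\in F}$ for some finite set $F\subset V(\Gamma)$.
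\end{thm}

\begin{cor}\label{cor:wreath}
If moreover $\Gamma$ is locally finite and the action is proper, then $\Gamma\G\rtimes G$ is hyperbolic.
\end{cor}

Oyakawa has already obtained Corollary \ref{cor:wreath} with this girth bound in \cite[Theorem 5.10]{Oya24b}.

Section \ref{sec:prelim} fixes definitions, and Section \ref{sec:geometry} contains the separation lemma and its consequences. Theorem \ref{thm:asdim} is proved in Section \ref{sec:asdim} and Theorem \ref{thm:geometry} in Section \ref{sec:hyp}. Section \ref{sec:wreath} treats graph wreath products. A reader interested only in Theorems \ref{thm:asdim} and \ref{thm:geometry} (1) can skip Section \ref{subsec:girth}.

\section{Preliminaries}\label{sec:prelim}

All graphs are simplicial. We regard a connected graph as its vertex set with the path metric. We write $\N(A,r)$ for the closed $r$-neighborhood of $A$, and $[a,b]$ for a chosen geodesic from $a$ to $b$. A \emph{circuit} is an embedded loop of length at least 3, and the \emph{girth} is the least length of a circuit ($\infty$ if there is none). For a set $S$ of vertices of a graph $Y$, the subgraph induced on the other vertices is denoted by $Y\setminus S$. We say that $S$ \emph{separates} $A$ from $A'$ if every path from $A$ to $A'$ meets $S$, possibly at an endpoint. A subgraph is \emph{convex} if it contains every geodesic between its vertices.

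\subsection{Graph products of groups}

For $v\in V(\Gamma)$, let $\lk(v)$ be the set of neighbors of $v$ in $\Gamma$, and let $\st(v)=\lk(v)\cup\{v\}$. For $A\subset V(\Gamma)$, put $G_A=\la G_v\mid v\in A\ra\le\Gamma\G$. A word $s_1\cdots s_m$ with \emph{syllables} $s_i\in G_{v_i}\setminus\{1\}$ is a \emph{normal form} if there are no $i<j$ such that $v_i=v_j$ and $v_{i+1},\dots,v_{j-1}\in\lk(v_i)$.

\begin{thm}[{\cite[Theorem 3.9]{Gre90}}]\label{thm:normal}
Every element of $\Gamma\G$ is represented by a normal form. Two normal forms of the same element differ by a sequence of swaps of consecutive syllables whose vertices are adjacent.
\end{thm}

The case of infinite $\Gamma$ follows from the finite case, since each $G_A$ is a retract of $\Gamma\G$. A word that is not a normal form can be shortened without introducing new vertices. Hence the normal forms of $g$ are its shortest words, they have a common length $\|g\|$ and a common set of vertices $\supp(g)$, and $g\in G_A$ if and only if $\supp(g)\subset A$. We call $k$ a \emph{prefix} of $g$ if $\|g\|=\|k\|+\|k^{-1}g\|$.

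\subsection{Asymptotic dimension}

A metric space has $\asdim\le n$ if for every $r\in\NN$ it has a uniformly bounded cover such that each ball of radius $r$ meets at most $n+1$ members. Equivalently, for every $r\in\NN$ it has a uniformly bounded cover $\U_0\cup\dots\cup\U_n$ in which distinct members of the same $\U_i$ are more than $r$ apart \cite[Theorem 19]{BD08}.

\subsection{Hyperbolicity, tightness, and fineness}

Put $(a,b)_o=\frac12(d(o,a)+d(o,b)-d(a,b))$. A connected graph is \emph{$\delta$-hyperbolic} if
\[
(a,b)_o\ge\min\{(a,c)_o,(c,b)_o\}-\delta
\]
for all vertices $o,a,b,c$. This holds for some $\delta$ if and only if geodesic triangles are uniformly slim \cite[Chapter III.H.1]{BH99}.

In a hyperbolic graph, let $V(a,b\,;r)$ be the set of vertices that lie on a geodesic from $\N(a,r)$ to $\N(b,r)$. Consider the following property.
\begin{itemize}
\item[(T)] For every $R\in\NN$ there are $P,R_1\in\NN$ such that, for all vertices $a,b$, all $c\in V(a,b\,;0)$, and all integers $r\ge0$,
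\[
|V(a,b\,;r)\cap\N(c,R)|\le P\quad\text{whenever $r=0$ or $d(c,\{a,b\})\ge r+R_1$.}
\]
\end{itemize}
\emph{Tightness in the sense of Bowditch} (\cite{Bow08}, \cite[Section 2.4]{Oya24a}) asks for these two bounds for some chosen family of geodesics and for one radius $R$ determined by the hyperbolicity constant. So (T) implies tightness with respect to all geodesics.

A graph $Y$ is \emph{fine} if for each $\ell$ every edge lies on finitely many circuits of length at most $\ell$. It is \emph{uniformly fine} if this number is bounded by a function of $\ell$. For an edge $(v,y)$ of $Y$, let $L_Y(v,y,\ell)$ be the set of neighbors of $v$ in $Y$ that are joined to $y$ by a path of length at most $\ell$ in $Y\setminus\{v\}$. The following reformulation is standard; compare \cite[Proposition 2.1]{Bow12}.

\begin{lem}\label{lem:fine}
$Y$ is fine if and only if all the sets $L_Y(v,y,\ell)$ are finite. It is uniformly fine if and only if their sizes are bounded by a function of $\ell$, and each of the two bounding functions can be chosen to depend only on the other.
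\end{lem}

\begin{proof}
Each $z\ne y$ in $L_Y(v,y,\ell)$ lies on a circuit of length at most $\ell+2$ through $(v,y)$. Conversely, a circuit $(x_0,x_1,\dots)$ of length at most $\ell$ satisfies $x_{i+1}\in L_Y(x_i,x_{i-1},\ell)$, so it is obtained from its first edge by at most $\ell$ choices from such sets.
\end{proof}

\section{Geometry of the extension graph}\label{sec:geometry}

From here to the end of Section \ref{sec:hyp}, $\Gamma$ is connected and all the groups $G_v$ are non-trivial. The two results of this section that are used most are Propositions \ref{prop:key} and \ref{prop:count}.

\subsection{Definition and basic properties}

\begin{defn}
The vertices of the \emph{extension graph} $\Gamma^e$ are the subgroups $gG_vg^{-1}$ with $g\in\Gamma\G$ and $v\in V(\Gamma)$. Two distinct vertices are adjacent if they commute elementwise. We write $v$ for the vertex $G_v$, and $g.x$ for $gxg^{-1}$.
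\end{defn}

The next lemma is well known (see \cite[Section 3.1]{Oya24a}); we include a short proof.

\begin{lem}\label{lem:basic}
Let $g\in\Gamma\G$ and $v,w\in V(\Gamma)$.
\begin{itemize}
\item[(1)] $g.v=w$ if and only if $v=w$ and $g\in G_{\st(v)}$.
\item[(2)] The edges of $\Gamma^e$ are exactly the translates of the edges of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The group $G_{\st(v)}=G_v\times G_{\lk(v)}$ fixes $v$. Let $h=s_1\cdots s_m$ be a normal form of a shortest element of $gG_{\st(v)}$, so that $h.v=g.v$, and let $a\in G_v\setminus\{1\}$. Then $s_1\cdots s_m\,a\,s_m^{-1}\cdots s_1^{-1}$ is a normal form. Indeed, otherwise some $s_i\in G_{\st(v)}$ could be swapped to the end of $h$, and $hs_i^{-1}$ would be shorter than $h$.

If $g.v=w$, then $hah^{-1}\in G_w$, so $m=0$ and $v=w$. This proves (1).

By (1), translates of edges of $\Gamma$ are edges of $\Gamma^e$. Conversely, every edge of $\Gamma^e$ has a translate of the form $(g.v,w)$. Then $hah^{-1}$ fixes $w$, so $\supp(h)\cup\{v\}=\supp(hah^{-1})\subset\st(w)$ by (1). Hence $(g.v,w)=h.(v,w)$ and $v\in\lk(w)$.
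\end{proof}

Thus $\Gamma^e$ is the union of the \emph{copies} $g.\Gamma$ of $\Gamma$. It is connected, because $g.\Gamma$ and $gs.\Gamma$ share the vertex $g.v$ when $s\in G_v$. We write $d$ for its metric and $B(x)=\N(x,1)$ for the star of $x$ in $\Gamma^e$.

The \emph{type} $\tau(g.v)=v$ defines a map $\tau\colon\Gamma^e\to\Gamma$ that sends edges to edges and restricts to an isomorphism on each copy. So $\tau$ is 1-Lipschitz, and
\begin{equation}\label{eq:isom}
d(y,z)=d_\Gamma(\tau(y),\tau(z))\quad\text{whenever $y$ and $z$ lie in a common copy.}
\end{equation}

\subsection{Separating stars}

\begin{defn}
Let $g\in\Gamma\G$ and $v\in V(\Gamma)$. If a normal form of $g$ has a syllable $s\in G_v$ such that all earlier syllables lie in $G_{\lk(v)}$, put $\lambda_v(g)=s$. Otherwise put $\lambda_v(g)=1$. We call $\lambda_v(g)$ the \emph{$v$-head} of $g$.
\end{defn}

Swaps do not affect this definition, so $\lambda_v$ is well defined by Theorem \ref{thm:normal}. For $s\in G_v\setminus\{1\}$, we have $\lambda_v(g)=s$ exactly when some normal form of $g$ begins with $s$. In particular,
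\begin{equation}\label{eq:head}
\lambda_v(k^{-1})=1\quad\text{if $\|ks\|>\|k\|$ for some $s\in G_v$,}
\end{equation}
since otherwise a normal form of $k$ would end with a syllable in $G_v$.

\begin{lem}\label{lem:sep}
If $\lambda_v(k^{-1}g)\ne\lambda_v(k^{-1}h)$, then $B(k.v)$ separates $g.\Gamma$ from $h.\Gamma$.
\end{lem}

\begin{proof}
After translating, we may assume $k=1$.

First, $\lambda_v$ is constant on a coset $fG_u$ unless $u=v$ and $f\in G_{\st(v)}$. To see this, take $f$ shortest in its coset. Appending $t\in G_u\setminus\{1\}$ to a normal form of $f$ gives a normal form. This changes the $v$-head only if $t$ becomes the $v$-head, which requires $u=v$ and $f\in G_{\lk(v)}$.

Next, for a vertex $y\notin B(v)$ of type $w$, the map $\lambda_v$ is constant on $\{f\mid y\in f.\Gamma\}$. By Lemma \ref{lem:basic}, this set is a coset of $G_{\st(w)}$, so any two of its elements are connected by right multiplications by elements of groups $G_u$ with $u\in\st(w)$. If such a step changed $\lambda_v$ at $f$, then $v=u\in\st(w)$ and $f\in G_{\st(v)}$. This would give $y=f.w\in f.B(v)=B(v)$.

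Finally, let $(y_0,\dots,y_\ell)$ be a path from $g.\Gamma$ to $h.\Gamma$ that avoids $B(v)$. Choose $g_i$ with $y_{i-1},y_i\in g_i.\Gamma$ for $1\le i\le\ell$, and put $g_0=g$ and $g_{\ell+1}=h$. Since $y_i\in g_i.\Gamma\cap g_{i+1}.\Gamma$, all the $g_i$ have the same $v$-head, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{cor:sep}
Let $g=s_1\cdots s_m$ be a normal form with $s_i\in G_{v_i}$, and put $x_i=s_1\cdots s_{i-1}.v_i=s_1\cdots s_i.v_i$. Then each $B(x_i)$ separates $\Gamma$ from $g.\Gamma$.
\end{cor}

\begin{proof}
For $k=s_1\cdots s_{i-1}$ we have $\lambda_{v_i}(k^{-1}g)=s_i$, while $\lambda_{v_i}(k^{-1})=1$ by \eqref{eq:head}.
\end{proof}

\begin{rem}\label{rem:Hume}
Corollary \ref{cor:sep} says that the copies of $\Gamma$ satisfy Hume's relative bottleneck property. By \cite[Theorem 1]{Hum12}, $\Gamma^e$ is therefore quasi-isometric to a tree-graded space whose pieces are points or are uniformly quasi-isometric to $\Gamma$. We will not use this theorem; the following proposition is enough for our purposes.
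\end{rem}

\begin{prop}\label{prop:key}
Let $o$ be a vertex and $C$ a non-empty connected subgraph of $\Gamma^e$. There are a copy $\Delta$ of $\Gamma$, a vertex $o'\in\Delta$, and a vertex $y'\in\Delta$ for each $y\in C$, such that:
\begin{itemize}
\item[(1)] $B(o')$ separates $o$ from $\Delta$, and $B(y')$ separates $y$ from $\Delta$ for each $y\in C$;
\item[(2)] for each $y\in C$, the star $B(y')$ separates $y$ from $o$ and meets $C$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $o\in\Gamma$. Let $S=\{g\in\Gamma\G\mid g.\Gamma\cap C\ne\emptyset\}$, let $k$ be a longest common prefix of the elements of $S$, and put $\Delta=k.\Gamma$. If $k=1$, put $o'=o$. Otherwise let $o'$ be the last vertex $x_m$ given by Corollary \ref{cor:sep} for $k$.

Let $y\in C$. If $y\in\Delta$, put $y'=y$. Otherwise $y\in h.\Gamma$ for some $h\in S\setminus\{k\}$. Let $s\in G_v$ be the first syllable of a normal form of $k^{-1}h$, and put $y'=k.v$. Then $ks$ is a prefix of $h$ that is longer than $k$, so it fails to be a prefix of some $g\in S$. Since $k$ is a prefix of $g$, this means $\lambda_v(k^{-1}g)\ne s$. Using \eqref{eq:head}, we get
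\[
\lambda_v(k^{-1}h)=s,\qquad \lambda_v(k^{-1}k)=\lambda_v(k^{-1})=1,\qquad \lambda_v(k^{-1}g)\ne s.
\]
By Lemma \ref{lem:sep}, $B(y')$ separates $y$ from each of $k.\Gamma$, $\Gamma$, and $g.\Gamma$. As $C$ contains a path from $y$ to $g.\Gamma$, the star $B(y')$ meets $C$.
\end{proof}

We will apply the proposition through the triangle inequality, in the form
\begin{equation}\label{eq:through}
d(y,z)\ge d(y,x)+d(x,z)-2\quad\text{if some geodesic from $y$ to $z$ meets $B(x)$.}
\end{equation}

\subsection{Defining graphs of girth more than 4}\label{subsec:girth}

Assume in this subsection that $\girth(\Gamma)>4$.

\begin{lem}\label{lem:girth}
The following hold.
\begin{itemize}
\item[(1)] Two distinct vertices of the same type $v$ are separated by some $B(x)$ with $\tau(x)\notin\st(v)$. Such a star contains no vertex of type $v$.
\item[(2)] $\girth(\Gamma^e)>4$.
\item[(3)] Let $W$ be a component of $\Gamma^e\setminus B(x)$. A path that meets $W$ but has both endpoints outside $W$ can be replaced by a shorter path with the same endpoints, using no new vertex except possibly $x$. In particular, $\Gamma^e\setminus W$ is convex.
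\item[(4)] For every edge $(v,y)$ of $\Gamma$ and every $\ell$, we have $\tau(L_{\Gamma^e}(v,y,\ell))\subset L_\Gamma(v,y,\ell)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that the vertices are $v$ and $g.v$, with $g\notin G_{\st(v)}$. Apply Corollary \ref{cor:sep} to a syllable of $g$ outside $G_{\st(v)}$. The second assertion holds because $\tau(B(x))\subset\st(\tau(x))$.

(2) A triangle in $\Gamma^e$ would map to a triangle in $\Gamma$. Suppose that $(y,u,z,u')$ is a circuit of length 4. If $\tau(y)=\tau(z)$, take $x$ from (1) for $y$ and $z$. Then $u,u'\in B(x)$, and both differ from $x$ because their types are adjacent to $\tau(y)$. So we may replace $z$ by $x$ and assume $\tau(y)\ne\tau(z)$. In the same way we arrange $\tau(u)\ne\tau(u')$. Now $\tau$ maps the circuit to a circuit of length 4 in $\Gamma$, a contradiction.

(3) A maximal subpath in $W$ is preceded by a neighbor $y$ of $x$ and followed by a neighbor $z$ of $x$. If $y=z$, delete the portion between them. Otherwise this portion has length at least 3 by (2), and we replace it by $(y,x,z)$.

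(4) Let $z\in L_{\Gamma^e}(v,y,\ell)$, and let $\beta$ be a shortest path from $y$ to $z$ in $\Gamma^e\setminus\{v\}$. Suppose that $\beta$ contains a vertex $\bar v$ of type $v$. Take $x$ from (1) for $v$ and $\bar v$, and let $W$ be the component of $\Gamma^e\setminus B(x)$ containing $\bar v$. Since $v\notin W\cup B(x)$, its neighbors $y$ and $z$ are not in $W$. As $x\ne v$, part (3) contradicts the minimality of $\beta$. So $\tau(\beta)$ is a path from $y$ to $\tau(z)$ in $\Gamma\setminus\{v\}$.
\end{proof}

\begin{prop}\label{prop:count}
Let $Y$ be a subgraph of $\Gamma^e$, let $(v,y)$ be an edge of $Y\cap\Gamma$, let $\ell\in\NN$, and put $F=L_\Gamma(v,y,\ell+1)$.
\begin{itemize}
\item[(1)] Every $z\in L_Y(v,y,\ell)$ has the form $z=s_1\cdots s_m.w$ with $m\le\ell$, $w\in F$, and $s_i\in G_{w_i}$ for some $w_i\in F$.
\item[(2)] If $F$ is finite and $Y$ meets at most two components of $\Gamma^e\setminus B(x)$ for every vertex $x$, then $|L_Y(v,y,\ell)|\le(2|F|+1)^{\ell+1}$.
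\end{itemize}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:basic}, $z=g.w$ with $w\in\lk(v)$ and $g\in G_{\st(v)}$. As $G_v$ fixes $w$, we can take $g\in G_{\lk(v)}$. Choose a shortest such $g$, with normal form $s_1\cdots s_m$ and $s_i\in G_{w_i}$. Put $w_{m+1}=w$ and $x_i=s_1\cdots s_{i-1}.w_i$ for $1\le i\le m+1$. The $x_i$ are neighbors of $v$, and $x_{m+1}=z$.

Consecutive vertices $w_{j-1},w_j$ are distinct (for $j=m+1$, by the minimality of $g$). They are not adjacent, since both lie in $\lk(v)$. If $x_i=x_j$ with $i<j$, then Lemma \ref{lem:basic} would give $s_i\cdots s_{j-1}\in G_{\st(w_j)}$ and hence $w_{j-1}\in\st(w_j)$. So the $x_i$ are distinct. By Lemma \ref{lem:girth} (2), the $m+1$ sets $B(x_i)\setminus\{v\}$ are therefore pairwise disjoint.

Let $\beta$ be a path of length at most $\ell$ from $y$ to $z$ that avoids $v$. It meets each of these sets: the last one at $z$, and the others by Corollary \ref{cor:sep}. Hence $m\le\ell$, and each $x_i$ lies in $L_{\Gamma^e}(v,y,\ell+1)$. By Lemma \ref{lem:girth} (4), $w_i=\tau(x_i)\in F$.

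(2) Fix the above expression $z=g.w$ for each $z$. Consider those $z$ with $m\ge i$ and with prescribed $s_1,\dots,s_{i-1}$ and $w_i$. They share the vertex $x_i$, and they lie in $Y\setminus B(x_i)$ by the disjointness just shown. With $k=s_1\cdots s_{i-1}$, we have $\lambda_{w_i}(k^{-1}g)=s_i$. By Lemma \ref{lem:sep}, different values of $s_i$ put $z$ in different components of $\Gamma^e\setminus B(x_i)$, so $s_i$ takes at most two values. There are thus at most $2|F|$ choices for each successive syllable, and
\[
|L_Y(v,y,\ell)|\le|F|\sum_{m=0}^{\ell}(2|F|)^m\le(2|F|+1)^{\ell+1}.\qedhere
\]
\end{proof}

\section{Asymptotic dimension of the extension graph}\label{sec:asdim}

We now prove Theorem \ref{thm:asdim}. Fix a vertex $o$ of $\Gamma^e$ and put $f(y)=d(o,y)$. The next lemma shows that $(\tau,f)\colon\Gamma^e\to\Gamma\times\ZZ$ is coarsely light in the sense of Dydak and Weighill \cite{DW16}. After that, it remains to pull back the usual brick wall cover of $\Gamma\times\ZZ$.

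\begin{lem}\label{lem:light}
For every non-empty connected subgraph $C$ of $\Gamma^e$ and all $y,z\in C$,
\[
d(y,z)\le\diam\,\tau(C)+2\,\diam f(C)+8.
\]
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:key} to $o$ and $C$. Since $y'$ is within 1 of $C$, we have $f(y')\ge\min f(C)-1$. Since $B(y')$ separates $y$ from $o$, inequality \eqref{eq:through} gives
\[
d(y,y')\le f(y)-f(y')+2\le\diam f(C)+3.
\]
The same holds for $z$. The vertices $y'$ and $z'$ lie in one copy and within 1 of $C$, so $d(y',z')\le\diam\,\tau(C)+2$ by \eqref{eq:isom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asdim}]
Let $r\in\NN$. Choose a cover $\U_0\cup\dots\cup\U_n$ of $\Gamma$ by sets of diameter at most some $D$, such that distinct members of each $\U_i$ are more than $2r$ apart. Put $M=(n+1)(2r+1)$. For $0\le i\le n$, let $\I_i$ be the partition of $\ZZ$ into the intervals $[t,t+M)$ with $t\equiv i(2r+1) \pmod M$. The \emph{bricks}
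\[
\tau^{-1}(U)\cap f^{-1}(I)\qquad(0\le i\le n,\ U\in\U_i,\ I\in\I_i)
\]
cover $\Gamma^e$.

Consider a ball of radius $r$. Its image under $\tau$ meets at most one member of each $\U_i$. Its image under $f$ lies in a set of $2r+1$ consecutive integers, which contains exactly one multiple of $2r+1$. So this image meets only one member of each $\I_i$, except for at most one $i$, where it meets two. Hence the ball meets at most $n+2$ bricks.

Divide each brick into the classes of the equivalence relation on it generated by $d(y,z)\le2r$. A ball of radius $r$ meets at most one class of each brick, hence at most $n+2$ classes in all. For a class $A$, the subgraph $C$ induced on $\N(A,r)$ is connected, with $\diam\,\tau(C)\le D+2r$ and $\diam f(C)\le M+2r$. By Lemma \ref{lem:light}, $\diam A\le D+2M+6r+8$. So the classes form a uniformly bounded cover, and $\asdim(\Gamma^e)\le n+1$.
\end{proof}

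\section{Hyperbolicity, tightness, and fineness of the extension graph}\label{sec:hyp}

The three parts of Theorem \ref{thm:geometry} are Propositions \ref{prop:hyp}, \ref{prop:tight}, and \ref{prop:fine}.

\subsection{Hyperbolicity}

\begin{prop}\label{prop:hyp}
If $\Gamma^e$ is $\delta$-hyperbolic, then so is $\Gamma$. If $\Gamma$ is $\delta$-hyperbolic, then $\Gamma^e$ is $(\delta+7)$-hyperbolic.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:isom}. For the second, let $o,a,b,c$ be vertices of $\Gamma^e$, and put $t=\min\{(a,c)_o,(c,b)_o\}$ and $C=[a,c]\cup[c,b]$. The triangle inequality gives $d(o,C)\ge t$. Apply Proposition \ref{prop:key} to $o$ and $C$. Then $d(o,y')\ge t-1$ for all $y\in C$. By \eqref{eq:through},
\begin{align}
d(y,z)&\ge d(y,y')+d(y',z)-2 &&(y\in\{o,a,b,c\},\ z\in\Delta),\label{eq:gate}\\
d(o,y)&\ge d(o,y')+d(y',y)-2 &&(y\in C).\label{eq:base}
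\end{align}

We claim that $(a',c')_o\ge t-3$. The path $[a,c]\cup[c,c']$ runs from $a$ to $\Delta$, so it meets $B(a')$. If $[a,c]$ meets $B(a')$, then \eqref{eq:through} and \eqref{eq:gate} give
\[
d(a,c)\ge d(a,a')+d(a',c)-2\ge d(a,a')+d(a',c')+d(c',c)-4.
\]
Together with $d(o,y)\le d(o,y')+d(y',y)$ for $y=a,c$, this yields $(a',c')_o\ge(a,c)_o-2\ge t-2$. If instead $[c,c']$ meets $B(a')$, then $d(c,a')\le d(c,c')+1$. Hence $d(a',c')\le3$ by \eqref{eq:gate}, and $(a',c')_o\ge t-1-\frac32$. This proves the claim. Likewise $(c',b')_o\ge t-3$.

For $y,z\in\Delta$, inequality \eqref{eq:gate} for $o$ shows that $(y,z)_o$ lies between $d(o,o')+(y,z)_{o'}-2$ and $d(o,o')+(y,z)_{o'}$. Since $\Delta$ is isometric to $\Gamma$, it follows that
\[
(a',b')_o\ge\min\{(a',c')_o,(c',b')_o\}-\delta-2\ge t-\delta-5.
\]
Finally, \eqref{eq:base} for $a$ and $b$, together with $d(a,b)\le d(a,a')+d(a',b')+d(b',b)$, gives $(a,b)_o\ge(a',b')_o-2\ge t-\delta-7$.
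\end{proof}

\subsection{Tightness in the sense of Bowditch}

As in \cite[Section 5.2]{Oya24a}, we place the vertices to be counted on short circuits through edges of a fixed geodesic. The simplification is that all these circuits lie in one uniformly fine convex subgraph. Its definition is modeled on the description of convex hulls in quasi-median graphs in \cite[Proposition 2.104]{Gen17}.

\begin{prop}\label{prop:tight}
If $\Gamma$ is uniformly fine and hyperbolic and $\girth(\Gamma)>4$, then $\Gamma^e$ satisfies {\rm(T)}.
\end{prop}

\begin{proof}
By Proposition \ref{prop:hyp}, there is an integer $\delta\ge1$ such that every vertex on a side of a geodesic triangle in $\Gamma^e$ is within $\delta$ of a vertex on another side. Given $R$, put $R_1=R+4\delta+2$. Let $a,b,c,r$ be as in (T), and fix a geodesic $p$ from $a$ to $b$ through $c$.

Let $Y$ be obtained from $\Gamma^e$ by deleting, for every vertex $x$, all components of $\Gamma^e\setminus B(x)$ that contain neither $a$ nor $b$. By Lemma \ref{lem:girth} (3), $Y$ is convex, so $p\subset Y$. Every translate of $Y$ meets at most two components of each $\Gamma^e\setminus B(x)$, and every edge of $Y$ can be translated into $\Gamma$. By Proposition \ref{prop:count} (2) and Lemma \ref{lem:fine}, each edge of $Y$ therefore lies on at most $K$ circuits in $Y$ of length at most $16\delta+4$, where $K$ depends only on $\Gamma$ and $\delta$.

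Let $z\in V(a,b\,;r)\cap\N(c,R)$ with $z\notin p$. Then $z$ lies on a geodesic $q$ from some $\bar a\in\N(a,r)$ to some $\bar b\in\N(b,r)$. Let $z_-$ and $z_+$ be the vertices reached by following $q$ from $z$ for $2\delta+1$ steps in the two directions, stopping earlier if $q$ ends. We claim that
\[
z_\pm\in Y\quad\text{and}\quad d(z_\pm,p)\le2\delta.
\]
If $r=0$, this follows from convexity and slimness. Suppose $r>0$, so that $d(c,\{a,b\})\ge r+R_1$, and let $u\in\{z_-,z_+\}$. Since $d(u,c)\le R+2\delta+1$, the vertex $u$ is more than $2\delta$ away from $[a,\bar a]\cup[b,\bar b]$. Geodesic quadrilaterals are $2\delta$-slim, so $d(u,p)\le2\delta$. Suppose that $u$ lies in a deleted component $W$ of some $\Gamma^e\setminus B(x)$. As $\Gamma^e\setminus W$ is convex, $W$ contains an endpoint of $q$, say $\bar a$. As $a,c\notin W$, both $[\bar a,a]$ and $[u,c]$ meet $B(x)$. Hence
\[
d(a,c)\le d(a,x)+d(x,c)\le(r+1)+(R+2\delta+2)<r+R_1,
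\]
a contradiction. This proves the claim.

Let $\beta_\pm$ be the path that follows $q$ from $z$ to $z_\pm$ and then takes a shortest path to $p$. Both paths lie in $Y$ and have length at most $4\delta+1$. The second part of $\beta_\pm$ stays in $\N(z_\pm,2\delta)$, and it is trivial unless $d(z,z_\pm)=2\delta+1$. (If $q$ ends earlier, then $r=0$ and $z_\pm\in\{a,b\}$.) Since $q$ is geodesic, it follows that $\beta_-$ and $\beta_+$ meet only at $z$.

Stop each of the two paths at its first vertex on $p$, and erase loops. Together with the segment of $p$ between their endpoints, they form a circuit in $Y$ of length at most $16\delta+4$. This circuit contains $z$ and an edge of $p$ that has an endpoint in $\N(c,R+4\delta+1)$. There are at most $2R+8\delta+4$ such edges, and at most $2R+1$ vertices of $p$ lie in $\N(c,R)$. So (T) holds with
\[
P=2R+1+(2R+8\delta+4)(16\delta+4)K.\qedhere
\]
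\end{proof}

\subsection{Fineness}

\begin{prop}\label{prop:fine}
If $\Gamma$ is fine, $\girth(\Gamma)>4$, and every $G_v$ is finite, then $\Gamma^e$ is fine.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:fine} and \ref{lem:basic} (2), it suffices to show that $L_{\Gamma^e}(v,y,\ell)$ is finite for each edge $(v,y)$ of $\Gamma$. Apply Proposition \ref{prop:count} (1) with $Y=\Gamma^e$. The set $F$ is finite by Lemma \ref{lem:fine}, and the groups $G_w$ are finite, so there are only finitely many expressions $s_1\cdots s_m.w$.
\end{proof}

\section{Relative hyperbolicity of graph wreath products}\label{sec:wreath}

For completeness we deduce Theorem \ref{thm:wreath} and Corollary \ref{cor:wreath}, by the argument of \cite[Section 6]{Oya24a}. Here $G$ acts on $\Gamma\G$ by permuting the vertex groups.

We use Bowditch's characterization of relative hyperbolicity \cite[Definition 2 and Theorem 7.10]{Bow12}. Let a finitely generated group act on a fine hyperbolic graph with finitely many orbits of edges, finite edge stabilizers, and finitely generated vertex stabilizers. Then the group is hyperbolic relative to the infinite vertex stabilizers, taking one for each orbit of vertices.

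\begin{proof}[Proof of Theorem \ref{thm:wreath}]
If $H$ is trivial, apply the characterization to $\Gamma$. Otherwise $\Gamma^e$ is fine and hyperbolic by Theorem \ref{thm:geometry}, and $\Gamma\G\rtimes G$ acts on it by conjugation. The element $hg$, with $h\in\Gamma\G$ and $g\in G$, sends $v\in V(\Gamma)$ to $h.(gv)$. By Lemma \ref{lem:basic}, the orbits of vertices and edges of $\Gamma^e$ correspond to the $G$-orbits in $\Gamma$, and the stabilizer of $v$ is $G_{\st(v)}\rtimes\stab_G(v)$.

For an edge $(v,w)$ of $\Gamma$ we have $\st(v)\cap\st(w)=\{v,w\}$, so its stabilizer is the finite group $(G_v\times G_w)\rtimes(\stab_G(v)\cap\stab_G(w))$. Since there are finitely many orbits of edges, $G$ has finitely many orbits in $V(\Gamma)$ and $\stab_G(v)$ has finitely many orbits in $\lk(v)$. Hence $\Gamma\G\rtimes G$ and its vertex stabilizers are finitely generated, and the characterization applies.
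\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wreath}]
Each peripheral subgroup $G_{\st(v)}\rtimes\stab_G(v)$ contains $G_{\lk(v)}$ with finite index. The latter is a free product of finitely many finite groups, so the peripheral subgroups are hyperbolic. A group that is hyperbolic relative to finitely many hyperbolic subgroups is hyperbolic \cite[Corollary 2.41]{Osi06}.
\end{proof}

\end{document}
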